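\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{A positive model kinetic equation for gas mixtures and plasmas\\ with the $H$-theorem and exact transport coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit nonlinear model collision integral is constructed for a Boltzmann gas or a Coulomb plasma with any number of components. It differs from the usual polynomial corrections to the BGK model in that the correction is multiplied by the logarithmic mean of the distribution function and its Maxwellian. The conservation laws, positivity and Boltzmann's $H$-theorem are proved arbitrarily far from equilibrium. For Maxwellian components with any temperatures and mean velocities, the rates of change of the first 13 moments of each component are those of the original collision integral. All Navier--Stokes transport coefficients, including the Soret and Dufour coefficients, are also those of the original integral, with no Sonine truncation. The intensity of the Langevin source is obtained. In the spatially homogeneous case a positive solution is shown to exist for all time and to tend to equilibrium.
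\end{abstract}

\maketitle

\section{Introduction}

In many kinetic calculations the Boltzmann or Landau collision integral is replaced by a simpler expression. The prototype is the Bhatnagar, Gross and Krook (BGK) model \cite{BGK},
\begin{equation}
I^{BGK}\{f\}=-\nu (f-f^{0}),\qquad f^{0}=n\left( \frac{m}{2\pi T}\right) ^{3/2}\exp \left( -\frac{m\,\delta v^{2}}{2T}\right) ,\qquad \delta \mathbf{v}=\mathbf{v}-\mathbf{V},  \label{bgk}
\end{equation}
where $n$, $\mathbf{V}$ and $T$ are the density, mean velocity and temperature (in energy units) of $f$. This model keeps $f$ positive, obeys the conservation laws and decreases $H=\int f\log f\,d\mathbf{v}$. Its Prandtl number $\Pr $, however, equals 1. For one component there are remedies that retain the $H$-theorem: the ellipsoidal statistical model \cite{Hol,ALPP} for $\Pr \geq 2/3$, and models built on entropy minimizers \cite{GorKar,Lev}.

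A more systematic approach, due to Gross and Jackson \cite{GJ}, retains a finite block of the matrix of the linearized operator. In this way Belyi \cite{Belyi} derived 13-moment models for hard spheres and for plasma, with corrections from the nearest non-diagonal elements and with the corresponding Langevin source. His nonlinear one-component model is
\begin{equation}
I\{f\}=-\nu \left[ f-f^{0}+\frac{1-\Pr }{\Pr }\,f^{0}\,\frac{mP_{ij}\delta v_{i}\delta v_{j}}{2nT^{2}}\right] ,  \label{belyi}
\end{equation}
where $P_{ij}$ is the traceless pressure tensor. For mixtures he added polynomial terms describing the exchange of momentum and energy.

Like the Shakhov model \cite{Shakhov}, Eq.~(\ref{belyi}) contains a Maxwellian multiplied by a polynomial that changes sign. In a homogeneous gas it gives $P_{ij}(t)=P_{ij}(0)e^{-\nu t/\Pr }$, and therefore
\begin{equation}
f(t)=e^{-\nu t}f(0)+f^{0}\left[ 1-e^{-\nu t}-\left( e^{-\nu t}-e^{-\nu t/\Pr }\right) \frac{mP_{ij}(0)\delta v_{i}\delta v_{j}}{2nT^{2}}\right] .  \label{neg}
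\end{equation}
If $f(0)/f^{0}$ is bounded, $P_{ij}(0)\neq 0$ and $\Pr \neq 1$, this function is negative at some velocities for every $t>0$. Then $H$ is not defined, so the $H$-theorem stated in \cite{Belyi} cannot hold in general. The proof given there takes the logarithm of the polynomial.

For many-component systems the known models fall into two groups. The first group has positive targets of Gaussian type. The models \cite{AAP,HHM,KPP,BBGSP} satisfy the $H$-theorem and can be fitted to exchange rates, and the models \cite{GMS,BPS,BGT} reproduce Fick's law and the viscosity. They do not give the whole set of transport coefficients; Brull, Kim, Lee and Yun \cite{BKLY} remark that they know of no relaxation model with correct Fick, Soret and Dufour coefficients. The recent ellipsoidal model of Pfeiffer, Tuttas, Mathiaud and Mieussens \cite{PTMM} follows the Grad-13 rates of the velocities, temperatures and pressure tensors, but, as its authors note, its target temperature can become negative.

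The second group describes the coupled transport processes by means of polynomial terms. These models are either linearized \cite{McC,Sugama} or have a gain term of indefinite sign \cite{Kosuge,LZW}. One can also replace $H$ by a $\varphi $-divergence \cite{AvB}. To our recollection, Brull, Pavan and Schneider have proposed this for mixtures in order to fit all the coefficients. The functional that decreases is then no longer Boltzmann's.

In the present paper we construct a single model, for any number of components and any masses, with the following properties.
\begin{enumerate}
\item[(i)] It conserves the particle numbers, total momentum and total energy, and it preserves positivity.
\item[(ii)] It satisfies Boltzmann's $H$-theorem with no assumption of closeness to equilibrium. It vanishes only on Maxwellians with a common velocity and temperature.
\item[(iii)] On Maxwellian components with arbitrary velocities and temperatures, it gives the exact rates of change of all 13 moments of each component.
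\item[(iv)] It gives the exact values of all Navier--Stokes transport coefficients.
\item[(v)] The homogeneous equation has a global positive solution, which tends to equilibrium.
\end{enumerate}
Here ``exact'' means equal to the value for the Boltzmann or Landau integral. To our knowledge, no earlier relaxation model for mixtures combines (i) and (ii) with (iv), even without (iii). The evaluation of our model requires only linear algebra and velocity integrals.

Several ingredients are known. The symmetric, or Onsager, forms of the Landau and Boltzmann integrals are discussed in \cite{Morrison,Erbar}. The logarithmic mean is the standard mobility in gradient flows of the entropy \cite{Maas,Mielke}. A projection of $\log f$, with weight $f$, occurs in steepest entropy ascent models \cite{Beretta}. The replacement of memory by auxiliary variables goes back to Mori \cite{Mori}. The new steps are to carry out the Gross--Jackson projection with the logarithmic mean as the weight, which makes it nonlinear and dissipative, and to choose the coupling so that (iii) and (iv) hold together.

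\section{MODEL CONSTRUCTION}

Throughout, distribution functions are assumed to be \emph{admissible}: for some $C,\beta >0$,
\begin{equation}
\exp [-C(1+v^{3})]\leq f(\mathbf{v})\leq C\exp (-\beta v^{2}),\qquad v=|\mathbf{v}|.  \label{adm}
\end{equation}
This makes the integrals below converge. It does not require $f$ to be close to a Maxwellian, and we shall see that it is preserved in time.

\subsection{One-component systems}

The logarithmic mean of two positive numbers is
\begin{equation}
w(p,q)=\frac{p-q}{\log p-\log q}=\int_{0}^{1}p^{\lambda }q^{1-\lambda }d\lambda .  \label{w}
\end{equation}
It lies between $p$ and $q$, is increasing and concave in each argument, and tends to zero with either argument. Put
\begin{equation*}
w=w(f,f^{0}),\qquad g=\log \frac{f}{f^{0}},\qquad (\varphi ,\psi )_{w}=\int w\varphi \psi \,d\mathbf{v}.
\end{equation*}
Since $wg=f-f^{0}$, we have
\begin{equation}
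(g,\psi )_{w}=\int (f-f^{0})\psi \,d\mathbf{v}.  \label{key}
\end{equation}
The left side involves $\log f$, which governs the entropy production. The right side is an ordinary moment. This identity is the basis of the construction.

Let $\Pi _{2}$ be the orthogonal projection, in the scalar product $(\cdot ,\cdot )_{w}$, onto the polynomials of degree at most two. We replace (\ref{belyi}) by
\begin{equation}
I\{f\}=-\nu \left[ f-f^{0}+\frac{1-\Pr }{\Pr }\,w\,\Pi _{2}g\right] .  \label{one}
\end{equation}
To first order in $f-f^{0}$ we have $w\Pi _{2}g=f^{0}mP_{ij}\delta v_{i}\delta v_{j}/2nT^{2}$. Thus (\ref{one}) and (\ref{belyi}) have the same linearization. For a quadratic polynomial $\psi $, Eq.~(\ref{key}) gives
\begin{equation*}
\int \psi I\{f\}\,d\mathbf{v}=-\frac{\nu }{\Pr }\int (f-f^{0})\psi \,d\mathbf{v}.
\end{equation*}
This contains the conservation laws and the relaxation of $P_{ij}$ at the rate $\nu /\Pr $. In particular $\int I\log f^{0}d\mathbf{v}=0$, so that
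\begin{equation}
\frac{\partial H}{\partial t}=\int Ig\,d\mathbf{v}=-\nu \Vert g-\Pi _{2}g\Vert _{w}^{2}-\frac{\nu }{\Pr }\Vert \Pi _{2}g\Vert _{w}^{2}\leq -\nu \min \left( 1,\frac{1}{\Pr }\right) \left[ H\{f\}-H\{f^{0}\}\right] .  \label{Hone}
\end{equation}
In the last step we used $\Vert g\Vert _{w}^{2}=\int (f-f^{0})g\,d\mathbf{v}\geq \int fg\,d\mathbf{v}=H\{f\}-H\{f^{0}\}$. Moreover, $w\rightarrow 0$ when $f\rightarrow 0$ at a given velocity, so the correction cannot drive $f$ through zero as it does in (\ref{neg}).

The inequality (\ref{Hone}) holds for every $\Pr >0$. This matters for both systems considered in \cite{Belyi}. For the one-component Coulomb plasma, the second approximation of that paper gives $\Pr =\frac{2}{3}\cdot \frac{4}{5}\cdot \frac{205}{178}\approx 0.614$. For hard spheres the exact value is $\Pr \approx 0.661$ \cite{PA}. Both lie below the range of the ellipsoidal statistical model.

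\subsection{Many-component systems}

We now consider $s$ components with masses $m_{a}$. Let $f_{a}^{0}$ be the Maxwellian with the density $n_{a}$, velocity $\mathbf{V}_{a}$ and temperature $T_{a}$ of $f_{a}$. Let $F_{a}$ be the equilibrium Maxwellians with the same densities, total momentum and total energy as $f$, and let $T$ be their common temperature. A symbol without the index $a$ denotes the whole set of components, and integrals of such sets include the sum over $a$. We write
\begin{equation*}
w_{a}=w(f_{a},f_{a}^{0}),\qquad g_{a}=\log \frac{f_{a}}{f_{a}^{0}},\qquad (\varphi ,\psi )_{w}=\sum_{a}\int w_{a}\varphi _{a}\psi _{a}d\mathbf{v},\qquad \langle \varphi |\psi \rangle =\sum_{a}\int F_{a}\varphi _{a}\psi _{a}d\mathbf{v}.
\end{equation*}

\subsubsection{Coulomb Plasma and Boltzmann Gas of Hard Spheres}

In both cases the original collision integral $J_{a}$ satisfies
\begin{equation}
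\sum_{a}\int \varphi _{a}J_{a}\{f\}\,d\mathbf{v}=-\mathcal{E}_{f}(\log f,\varphi ),  \label{ons}
\end{equation}
where $\mathcal{E}_{f}$ is a symmetric non-negative bilinear form. For the Landau integral,
\begin{equation}
\mathcal{E}_{f}(\varphi ,\psi )=\frac{1}{2}\sum_{ab}\int f_{a}(\mathbf{v})f_{b}(\mathbf{v}_{\ast })\,(\nabla _{ab}\varphi )_{i}\,U_{ij}^{ab}\,(\nabla _{ab}\psi )_{j}\,d\mathbf{v}d\mathbf{v}_{\ast },  \label{lan}
\end{equation}
\begin{equation*}
\nabla _{ab}\varphi =\frac{\nabla \varphi _{a}(\mathbf{v})}{m_{a}}-\frac{\nabla \varphi _{b}(\mathbf{v}_{\ast })}{m_{b}},\qquad U_{ij}^{ab}=2\pi e_{a}^{2}e_{b}^{2}L_{ab}\frac{k^{2}\delta _{ij}-k_{i}k_{j}}{k^{3}},\qquad \mathbf{k}=\mathbf{v}-\mathbf{v}_{\ast },
\end{equation*}
where $L_{ab}=L_{ba}>0$ are the Coulomb logarithms. For the Boltzmann integral,
\begin{equation}
\mathcal{E}_{f}(\varphi ,\psi )=\frac{1}{4}\sum_{ab}\int k\sigma _{ab}\,w(f_{a}^{\prime }f_{b\ast }^{\prime },f_{a}f_{b\ast })\,[\varphi ][\psi ]\,d\Omega \,d\mathbf{v}d\mathbf{v}_{\ast },\qquad [\varphi ]=\varphi _{a}^{\prime }+\varphi _{b\ast }^{\prime }-\varphi _{a}-\varphi _{b\ast }.  \label{bol}
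\end{equation}
Primes denote values after the collision. For hard spheres $\sigma _{ab}=R_{ab}^{2}/4$, but any cross-section with $0<k\sigma _{ab}\leq C(1+k)$ is allowed. Equations (\ref{ons})--(\ref{bol}) are the usual symmetrized weak forms, with the definition (\ref{w}) inserted in the Boltzmann case.

The weights in (\ref{lan}) and (\ref{bol}) are positive. Hence $\mathcal{E}_{f}(\varphi ,\varphi )=0$ precisely for the collision invariants \cite{FK},
\begin{equation*}
\varphi _{a}=\alpha _{a}+m_{a}(\mathbf{b}\cdot \mathbf{v}+b_{0}v^{2}).
\end{equation*}
They form a space $\mathcal{N}$ of dimension $s+4$.

Let $\Psi _{1},\dots ,\Psi _{13}$ be the Hermite polynomials $1$, $u_{i}$, $u^{2}-3$, $u_{i}u_{j}-\delta _{ij}u^{2}/3$, $u_{i}(u^{2}-5)$, made orthonormal with the standard Gaussian weight. We continue the Gram--Schmidt process with the functions $\Psi _{l}e^{-u^{2}/2}$ and obtain 13 further orthonormal functions $\widetilde{\Psi }_{l}$. Each $\widetilde{\Psi }_{l}$ transforms under rotations like $\Psi _{l}$. It is the sum of a bounded function and a combination of $\Psi _{1},\dots ,\Psi _{13}$, so it grows no faster than $u^{3}$.

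Denote by $\mathcal{W}$ the space of the sets
\begin{equation}
\psi _{a}=n_{a}^{-1/2}\sum_{l=1}^{13}\left[ x_{al}\Psi _{l}(\mathbf{u}_{a})+y_{al}\widetilde{\Psi }_{l}(\mathbf{u}_{a})\right] ,\qquad \mathbf{u}_{a}=\sqrt{m_{a}/T_{a}}\,(\mathbf{v}-\mathbf{V}_{a}).  \label{coord}
\end{equation}
We identify $\psi $ with its coordinates $(x,y)$ and write $|\psi |$ for their Euclidean norm. The subspace $y=0$ is the 13-moment space $\mathcal{P}$. For each component it is spanned by $1$, $v_{i}$, $v_{i}v_{j}$ and $v_{i}v^{2}$, whatever $\mathbf{V}_{a}$ and $T_{a}$ are. It contains $\mathcal{N}$ and $\log f^{0}$.

The model uses two matrices taken from the original integral. The first is defined by
\begin{equation}
x\cdot Ex^{\prime }=\mathcal{E}_{f^{0}}(\psi ,\psi ^{\prime }),\qquad \psi ,\psi ^{\prime }\in \mathcal{P}.  \label{E}
\end{equation}
It is non-negative with null space $\mathcal{N}$. By dominated convergence it depends continuously on $n_{a}$, $\mathbf{V}_{a}$, $T_{a}$, on which the $L_{ab}$ may also depend continuously. Its value at $f^{0}=F$ is denoted by $E_{0}$.

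The second matrix comes from the Chapman--Enskog problem at the equilibrium $F$. Let $\mathcal{P}^{\prime }$ be the orthogonal complement of $\mathcal{N}$ in $\mathcal{P}$ with respect to $\langle \cdot |\cdot \rangle $. For $r\in \mathcal{P}^{\prime }$, let $h^{r}\perp \mathcal{N}$ solve
\begin{equation}
\mathcal{E}_{F}(h^{r},\varphi )=\langle r|\varphi \rangle \quad \text{for all }\varphi ,  \label{CE}
\end{equation}
and let $Gr$ be the orthogonal projection of $h^{r}$ onto $\mathcal{P}$. We assume, as Chapman--Enskog theory does \cite{FK}, that (\ref{CE}) is solvable and that $G$ depends continuously on $n_{a}$ and $T$.

The matrix $G$ is symmetric, because $r^{\prime }\cdot Gr=\mathcal{E}_{F}(h^{r^{\prime }},h^{r})$. Taking $\varphi =E_{0}^{-1}r\in \mathcal{P}^{\prime }$, we find
\begin{equation*}
0\leq \mathcal{E}_{F}(h^{r}-\varphi ,h^{r}-\varphi )=r\cdot Gr-r\cdot E_{0}^{-1}r.
\end{equation*}
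Consequently
\begin{equation}
\Delta =G-E_{0}^{-1}\geq 0\quad \text{on }\mathcal{P}^{\prime }.  \label{Delta}
\end{equation}
We set $\Delta =0$ on $\mathcal{N}$ and regard $\Delta $ as a $13s\times 13s$ matrix depending on $n_{a}$ and $T$ only. It is the sum of all the corrections to the 13-moment approximation, which for a plasma are the corrections of Spitzer type.

\subsubsection{The Model Collision Integral}

Choose any frequencies $\nu _{a}>0$ that depend continuously on the densities and on $T$. They will govern the non-hydrodynamic tails. Let $\hat{\nu}$ denote multiplication of component $a$ by $\nu _{a}$. On $\mathcal{W}$ we define the symmetric form
\begin{equation}
\psi \cdot B\psi ^{\prime }=(x-Ky)\cdot E(x^{\prime }-Ky^{\prime })+y\cdot \hat{\nu}y^{\prime },\qquad K=\Delta ^{1/2}\hat{\nu}^{1/2}.  \label{B}
\end{equation}
It is non-negative and coincides with $E$ on $\mathcal{P}$. Its null space is $\mathcal{N}$, since $\psi \cdot B\psi =0$ requires first $y=0$ and then $Ex=0$.

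Let $\Gamma $ be the Gram matrix of the basis (\ref{coord}) in the scalar product $(\cdot ,\cdot )_{w}$. It is positive definite and has one $26\times 26$ block for each component. Let $\mu $ be the vector of the moments of $f-f^{0}$ with respect to the same basis, and let $\Pi $ be the $w$-orthogonal projection onto $\mathcal{W}$. By (\ref{key}),
\begin{equation}
\eta \equiv \Pi g=\Gamma ^{-1}\mu ,\qquad \xi \equiv \Pi \log f=\log f^{0}+\eta .  \label{xi}
\end{equation}
Our model collision integral is
\begin{equation}
I_{a}\{f\}=-\nu _{a}(f_{a}-f_{a}^{0})+w(f_{a},f_{a}^{0})\,c_{a}(\mathbf{v}),\qquad c=\hat{\nu}\eta -\Gamma ^{-1}B\xi \in \mathcal{W}.  \label{model}
\end{equation}
No nonlinear equation has to be solved to find $c$, and no intermediate temperature is introduced that could become negative. Since $f_{a}-f_{a}^{0}=w_{a}g_{a}$ and $g-\eta =\log f-\xi $, an equivalent form is
\begin{equation}
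I_{a}\{f\}=-\nu _{a}w_{a}(\log f_{a}-\xi _{a})-w_{a}(\Gamma ^{-1}B\xi )_{a}.  \label{model2}
\end{equation}
The model is Galilean and rotation invariant, because $E$ is covariant and $\Delta $ and $\hat{\nu}$ commute with rotations of the basis.

\subsubsection{Conservation Laws, $H$-theorem and Exchange Rates}

The function $\log f-\xi $ is $w$-orthogonal to $\mathcal{W}$, component by component. Therefore (\ref{model2}) gives
\begin{equation}
\sum_{a}\int \psi _{a}I_{a}\{f\}\,d\mathbf{v}=-\psi \cdot B\xi ,\qquad \psi \in \mathcal{W}.  \label{mom}
\end{equation}
For $\psi \in \mathcal{N}$ the right side vanishes, which proves the conservation laws.

To prove the $H$-theorem, write $\log f=\xi +(\log f-\xi )$. We use (\ref{mom}) for the first part. For the second part, the last term of (\ref{model2}) drops out by orthogonality. The result is
\begin{equation}
\sum_{a}\int I_{a}\{f\}\log f_{a}\,d\mathbf{v}=-D,\qquad D=\xi \cdot B\xi +\sum_{a}\nu _{a}\int w_{a}(\log f_{a}-\xi _{a})^{2}d\mathbf{v}\geq 0.  \label{H}
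\end{equation}
The equality $D=0$ means that $\log f=\xi $ and $\xi \in \mathcal{N}$, that is, $f=F$. Conversely, $I\{F\}=0$ by (\ref{model2}). This proves (ii). As $H$ is Boltzmann's functional, the local entropy inequality holds in the usual form in the presence of streaming and of the Lorentz force.

Positivity follows from a third form of the model,
\begin{equation}
I_{a}\{f\}=-\nu _{a}w_{a}\log \frac{f_{a}}{f_{a}^{0}\exp (c_{a}/\nu _{a})}.  \label{pos}
\end{equation}
At each velocity, collisions increase $f_{a}$ whenever it is below the positive value $f_{a}^{0}\exp (c_{a}/\nu _{a})$. So $f_{a}$ cannot reach zero along a characteristic as long as the coefficients of the model stay bounded. For the homogeneous equation we prove below that they do.

Suppose next that $f=f^{0}$, with arbitrary $\mathbf{V}_{a}$ and $T_{a}$. Then $\eta =0$ and $\xi =\log f^{0}\in \mathcal{P}$. Equations (\ref{mom}), (\ref{B}), (\ref{E}) and (\ref{ons}) give
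\begin{equation}
\sum_{a}\int \psi _{a}I_{a}\{f^{0}\}\,d\mathbf{v}=-\mathcal{E}_{f^{0}}(\log f^{0},\psi )=\sum_{a}\int \psi _{a}J_{a}\{f^{0}\}\,d\mathbf{v},\qquad \psi \in \mathcal{P}.  \label{exch}
\end{equation}
Since $\psi $ may be taken non-zero for one component only, this proves (iii). The friction force, the energy exchange, and the production of stress and heat flux are exact at any drift and any temperature ratio. For example, for a plasma with equal mean velocities the model gives Spitzer's formula \cite{Spitzer},
\begin{equation*}
\frac{\partial T_{a}}{\partial t}=\sum_{b}\frac{8\sqrt{2\pi }\,n_{b}e_{a}^{2}e_{b}^{2}L_{ab}}{3m_{a}m_{b}\left( T_{a}/m_{a}+T_{b}/m_{b}\right) ^{3/2}}\,(T_{b}-T_{a}).
\end{equation*}

\subsubsection{Transport Coefficients and Langevin Source}

Since $\log F\in \mathcal{N}$, we may replace $\log f$ by $\log (f/F)$ and $\xi $ by $\Pi \log (f/F)$ in (\ref{model2}). Fix $F$ and put $f=F(1+\varepsilon h)$ with bounded $h$. As $\varepsilon \rightarrow 0$ we have $\varepsilon ^{-1}\log (f/F)\rightarrow h$, $w\rightarrow F$, $\Gamma \rightarrow 1$ and $E\rightarrow E_{0}$. Hence $I/\varepsilon \rightarrow -F\widehat{L}h$, where
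\begin{equation}
\langle h|\widehat{L}|h^{\prime }\rangle =(x-Ky)\cdot E_{0}(x^{\prime }-Ky^{\prime })+y\cdot \hat{\nu}y^{\prime }+\langle h_{\perp }|\hat{\nu}|h_{\perp }^{\prime }\rangle .  \label{lin}
\end{equation}
Here $(x,y)$ are the coordinates of the projection of $h$ onto $\mathcal{W}$, and $h_{\perp }$ is the remainder. The operator $\widehat{L}$ is bounded, self-adjoint and non-negative, with null space $\mathcal{N}$. It is of Gross--Jackson type, and its 13-moment block is the exact one.

For $r\in \mathcal{P}^{\prime }$, the equation $\widehat{L}h=r$ reads
\begin{equation*}
E_{0}(x-Ky)=r,\qquad -K^{T}E_{0}(x-Ky)+\hat{\nu}y=0,\qquad h_{\perp }=0.
\end{equation*}
Its solution orthogonal to $\mathcal{N}$ is
\begin{equation}
y=\hat{\nu}^{-1}K^{T}r,\qquad x=\left( E_{0}^{-1}+K\hat{\nu}^{-1}K^{T}\right) r=(E_{0}^{-1}+\Delta )\,r=Gr.  \label{exact}
\end{equation}
Thus the solution of the model equation has the same 13 moments, for every component, as the solution $h^{r}$ of the exact equation (\ref{CE}).

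In the first Chapman--Enskog approximation the source is
\begin{equation*}
r_{a}=-\left( \frac{\partial }{\partial t}+\mathbf{v}\cdot \frac{\partial }{\partial \mathbf{r}}+\frac{\mathbf{X}_{a}}{m_{a}}\cdot \frac{\partial }{\partial \mathbf{v}}\right) \log F_{a},
\end{equation*}
where $\mathbf{X}_{a}$ is the force and the time derivatives are eliminated by the Euler equations. This source belongs to $\mathcal{P}^{\prime }$. The diffusion fluxes, the stress and the heat flux are among the 13 moments. By (\ref{exact}), the model therefore has the exact viscosity, heat conductivity, diffusion matrix, and Soret and Dufour coefficients. For an unmagnetized plasma it also has the exact electrical conductivity and thermoelectric coefficient. This proves (iv), for any choice of $\nu _{a}$.

In practice the whole matrix $G$ is not needed. The sources and fluxes just listed span a subspace of $\mathcal{P}^{\prime }$; let $Q$ be the orthogonal projection onto it. The matrix $QGQ$ is the usual table of transport coefficients. If $\Delta $ is replaced by $Q\Delta Q\geq 0$, properties (i)--(v) are unchanged.

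It is instructive to eliminate $y$ for a homogeneous perturbation proportional to $e^{-i\omega t}$. The 13 moments then relax with the matrix
\begin{equation}
\Lambda (\omega )=E_{0}-E_{0}K\left( -i\omega +\hat{\nu}+K^{T}E_{0}K\right) ^{-1}K^{T}E_{0}.  \label{Lam}
\end{equation}
This has the form of the second approximation of \cite{Belyi}, although (\ref{model}) itself has no memory. As in that approximation, $\Lambda (\infty )=E_{0}$ is exact. In addition, by (\ref{exact}), $\Lambda (0)=G^{-1}$ on $\mathcal{P}^{\prime }$ is now exact too.

In the Langevin description of equilibrium fluctuations \cite{Kadom}, the intensity of the source is fixed by the linearized operator. The sources of the moments $\varphi $ and $\psi $ have the mutual intensity $2\langle \varphi |\widehat{L}|\psi \rangle $. By (\ref{lin}) it vanishes on $\mathcal{N}$ and has the exact value $2\mathcal{E}_{F}(\varphi ,\psi )$ on $\mathcal{P}$. At low frequencies, the random part of the flux $\langle r|h\rangle $ is the source of the moment $\widehat{L}^{-1}r$. The random fluxes therefore have the intensities
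\begin{equation}
2\langle \widehat{L}^{-1}r|\widehat{L}|\widehat{L}^{-1}r^{\prime }\rangle =2\,r\cdot Gr^{\prime }.  \label{LL}
\end{equation}
These are the Landau--Lifshitz formulas \cite{LL} for a mixture, with the exact coefficients.

\subsubsection{Relaxation to Equilibrium}

It remains to prove (v) for the equation $\partial f_{a}/\partial t=I_{a}\{f\}$ with admissible initial data. By a solution we mean a function that is continuously differentiable in $t$ for each $\mathbf{v}$ and obeys (\ref{adm}) uniformly on closed bounded time intervals. The quantities $F$, $\nu _{a}$ and $K$ are determined by the conserved moments, so we fix them at their initial values. The conservation laws and (\ref{H}) hold whatever these values are.

\emph{Bounds at a fixed velocity.} First regard $f_{a}^{0}(t)$ and $c_{a}(t,\mathbf{v})$ as given continuous functions of $t\in \lbrack 0,\tau ]$. Suppose that the parameters of $f_{a}^{0}$ lie in a compact set, with $n_{a},T_{a}>0$, and that $|c_{a}|\leq A(1+v^{3})$. For each $\mathbf{v}$ we then have an ordinary differential equation whose right side is smooth for $f_{a}>0$. By (\ref{pos}),
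\begin{equation}
f_{a}(t)\geq \min \left\{ f_{a}(0),\ \min_{t^{\prime }\leq \tau }f_{a}^{0}(t^{\prime })\,e^{-A(1+v^{3})/\nu _{a}}\right\} .  \label{low}
\end{equation}
Choose $\Phi =Ce^{-\beta v^{2}}$ larger than $f_{a}(0)$ and all the $f_{a}^{0}(t)$, and put $z=\log (f_{a}/\Phi )$. Where $z>0$, the BGK term in (\ref{model}) is negative and $w_{a}\leq f_{a}/g_{a}\leq f_{a}/z$. Hence $z\,\partial z/\partial t\leq |c_{a}|$ there, and
\begin{equation}
f_{a}(t)\leq \Phi \exp \sqrt{2At(1+v^{3})}\leq C^{\prime }e^{-\beta v^{2}/2}.  \label{up}
\end{equation}
The cubic growth of $c_{a}$ thus does not destroy the Gaussian tail. This is why the functions $\widetilde{\Psi }_{l}$ were used instead of higher Hermite polynomials. The equation has an admissible solution on $[0,\tau ]$, and
\begin{equation}
|\partial f_{a}/\partial t|\leq C^{\prime \prime }(1+v^{3})e^{-\beta v^{2}/2}.  \label{dt}
\end{equation}

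\emph{Local existence.} Let $\Theta \{f\}$ be the finite vector formed by $n_{a}$, $\mathbf{V}_{a}$, $T_{a}$ and the coordinates of $c$. It is uniformly continuous near $f(0)$ in the norm $\Vert f\Vert =\int (1+v^{6})|f|\,d\mathbf{v}$. Only the matrix $\Gamma $ needs comment. By concavity, $|w(p,q)-w(p^{\prime },q)|\leq w(|p-p^{\prime }|,q)$, and similarly in the second argument. By (\ref{w}) and H\"{o}lder's inequality, $\Vert w(p,q)\Vert \leq w(\Vert p\Vert ,\Vert q\Vert )$. These two estimates give a modulus of continuity for $\Gamma $, which is invertible near $f(0)$.

Take a continuous path $\theta (t)$, $0\leq t\leq \tau \leq 1$, in a small closed ball centered at $\Theta \{f(0)\}$. Let $f^{\theta }$ be the solution just constructed with these coefficients. By (\ref{dt}), $\Vert f^{\theta }(t)-f^{\theta }(t^{\prime })\Vert \leq C|t-t^{\prime }|$ uniformly in $\theta $. For small $\tau $, the map $\theta \mapsto \Theta \{f^{\theta }\}$ therefore sends the set of such paths into an equicontinuous subset of itself. The map is continuous, by the continuous dependence of solutions of ordinary differential equations on their coefficients and by dominated convergence. Schauder's theorem gives a fixed point, which is a solution of the model equation.

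\emph{Bounds on the coefficients.} From now on, constants depend on the initial data but not on time. Along any solution, (\ref{low})--(\ref{dt}) justify differentiation under the integral sign. So the conservation laws hold, $dH/dt=-D$, and
\begin{equation}
\int_{0}^{t}D\,dt^{\prime }\leq H\{f(0)\}-H\{F\}.  \label{intD}
\end{equation}
Conservation of energy bounds $|\mathbf{V}_{a}|$ and $T_{a}$ from above. We also have $H\{f_{a}\}\geq H\{f_{a}^{0}\}=\mathrm{const}-\frac{3}{2}n_{a}\log T_{a}$. Since $H$ decreases, the $T_{a}$ are bounded away from zero, and the quantities $\int f_{a}g_{a}d\mathbf{v}=H\{f_{a}\}-H\{f_{a}^{0}\}$ are bounded.

Next we bound $\Gamma $ from below. Let $p$ and $q$ be the fractions of the particles of $f_{a}$ and of $f_{a}^{0}$ that lie in the set $S=\{f_{a}\geq f_{a}^{0}/2\}$. Clearly $p\geq 1/2$. Jensen's inequality on $S$ and on its complement gives
\begin{equation*}
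\frac{1}{n_{a}}\int f_{a}g_{a}d\mathbf{v}\geq p\log \frac{p}{q}+(1-p)\log \frac{1-p}{1-q}\geq \frac{1}{2}\log \frac{1}{q}-\log 2.
\end{equation*}
Hence $q\geq q_{0}>0$. A non-zero combination of the analytic functions $\Psi _{l}$, $\widetilde{\Psi }_{l}$ vanishes only on a set of measure zero. By compactness of the unit sphere, there is a $\delta >0$ such that every normalized combination exceeds $\delta $ in modulus outside a set of Gaussian measure at most $q_{0}/2$. Since $w_{a}\geq f_{a}^{0}/2$ on $S$, we obtain
\begin{equation}
\Gamma \geq \gamma =\delta ^{2}q_{0}/4.  \label{gam}
\end{equation}

The matrix $B$ is continuous on a compact set of parameters, and its null space has constant dimension. Its non-zero eigenvalues are therefore bounded above and away from zero, and we can write
\begin{equation}
\xi =\zeta +\rho ,\qquad \zeta \in \mathcal{N},\qquad |\rho |^{2}\leq C\,\xi \cdot B\xi \leq CD.  \label{rho}
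\end{equation}
For a fixed $\psi \in \mathcal{P}$, Eq.~(\ref{mom}) now shows that the time derivative of $\int \psi f\,d\mathbf{v}$ is at most $C\sqrt{D}$ in modulus. By (\ref{intD}) and the Cauchy--Schwarz inequality, this moment is $O(\sqrt{1+t})$. Every basis function is the sum of an element of $\mathcal{P}$ and a bounded function. With (\ref{xi}), (\ref{model}) and (\ref{gam}) we conclude that
\begin{equation}
|\mu |+|\eta |+|c|\leq C\sqrt{1+t}.  \label{cb}
\end{equation}
Thus (\ref{low})--(\ref{dt}) hold uniformly on any finite interval of existence. At its end point the solution has an admissible limit and can be continued. A positive solution therefore exists for all $t\geq 0$.

\emph{Approach to equilibrium.} The conservation laws give
\begin{equation*}
H\{f\}-H\{F\}=\int fg\,d\mathbf{v}+\int f^{0}\log \frac{f^{0}}{F}\,d\mathbf{v}.
\end{equation*}
The first term is at most $\Vert g\Vert _{w}^{2}=\Vert g-\eta \Vert _{w}^{2}+\Vert \eta \Vert _{w}^{2}$, and $\Vert g-\eta \Vert _{w}^{2}\leq CD$ by (\ref{H}). Now $\eta =\zeta +\rho -\log f^{0}$, and $f-f^{0}$ has zero moments with $\zeta $ and $\log f^{0}$. So (\ref{key}), (\ref{gam}), (\ref{rho}) and (\ref{cb}) yield
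\begin{equation*}
\gamma |\eta |^{2}\leq \Vert \eta \Vert _{w}^{2}=(g,\eta )_{w}=\mu \cdot \rho \leq C\sqrt{(1+t)D}.
\end{equation*}
Since $f^{0}-F$ has zero moments with $\mathcal{N}$, the second term is at most
\begin{equation*}
\int (f^{0}-F)\log \frac{f^{0}}{F}\,d\mathbf{v}=\int (f^{0}-F)(\rho -\eta )\,d\mathbf{v}\leq C(|\rho |+|\eta |).
\end{equation*}
By (\ref{intD}) there is a sequence $t_{j}\rightarrow \infty $ along which $(1+t)D\rightarrow 0$. All the bounds above tend to zero along it. As $H$ is monotone, $H\{f(t)\}\rightarrow H\{F\}$ for $t\rightarrow \infty $. The Csisz\'{a}r--Kullback--Pinsker inequality then gives $\int |f_{a}-F_{a}|\,d\mathbf{v}\rightarrow 0$ for every solution. This completes the proof of (v).

\section{CONCLUSION}

A model collision integral, Eq.~(\ref{model}), has been obtained for gas mixtures and many-component plasmas by projecting $\log f$ with the logarithmic mean of $f$ and its Maxwellian as the weight. It is conservative, preserves positivity and satisfies Boltzmann's $H$-theorem far from equilibrium. It reproduces exactly both the 13-moment exchange rates between arbitrary Maxwellians and the full set of Navier--Stokes coefficients, together with the corresponding Langevin sources. For one component, the simpler form (\ref{one}) supplies the $H$-theorem that the model (\ref{belyi}) lacks, without changing its linearization.

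Some limitations remain. The transport coefficients of the original equation are an input of the model. The matrix $\Gamma $ is nonlinear in $f$ and has to be computed by quadrature. The exchange rates are exact for Maxwellian components, whereas for Maxwell molecules the model \cite{AAP} has exact momentum and energy exchange for every $f$. We do not claim the indifferentiability principle, which that model satisfies. Uniqueness of solutions, existence in the spatially inhomogeneous case and numerical performance have not been studied here.

\begin{thebibliography}{99}
\bibitem{BGK} P. L. Bhatnagar, E. P. Gross and M. Krook, Phys. Rev. \textbf{94}, 511 (1954).
\bibitem{Hol} L. H. Holway, Phys. Fluids \textbf{9}, 1658 (1966).
\bibitem{ALPP} P. Andries, P. Le Tallec, J.-P. Perlat and B. Perthame, Eur. J. Mech. B \textbf{19}, 813 (2000).
\bibitem{GorKar} A. N. Gorban and I. V. Karlin, Physica A \textbf{206}, 401 (1994).
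\bibitem{Lev} C. D. Levermore, J. Stat. Phys. \textbf{83}, 1021 (1996).
\bibitem{GJ} E. P. Gross and E. A. Jackson, Phys. Fluids \textbf{2}, 432 (1959).
\bibitem{Belyi} V. V. Belyi, \emph{The derivation of model kinetic equation for gases and for plasmas}, arXiv preprint (September 2014).
\bibitem{Shakhov} E. M. Shakhov, Fluid Dyn. \textbf{3}, 95 (1968).
\bibitem{AAP} P. Andries, K. Aoki and B. Perthame, J. Stat. Phys. \textbf{106}, 993 (2002).
\bibitem{HHM} J. R. Haack, C. D. Hauck and M. S. Murillo, J. Stat. Phys. \textbf{168}, 826 (2017).
\bibitem{KPP} C. Klingenberg, M. Pirner and G. Puppo, Kinet. Relat. Models \textbf{10}, 445 (2017).
\bibitem{BBGSP} A. V. Bobylev, M. Bisi, M. Groppi, G. Spiga and I. F. Potapenko, Kinet. Relat. Models \textbf{11}, 1377 (2018).
\bibitem{GMS} M. Groppi, S. Monica and G. Spiga, EPL \textbf{96}, 64002 (2011).
\bibitem{BPS} S. Brull, V. Pavan and J. Schneider, Eur. J. Mech. B \textbf{33}, 74 (2012).
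\bibitem{BGT} S. Brull, K. Guillon and P. Thieullen, Kinet. Relat. Models (2024), doi:10.3934/krm.2024006.
\bibitem{BKLY} S. Brull, D. Kim, M.-S. Lee and S.-B. Yun, \emph{Stationary mixture BGK models with the correct Fick coefficients}, preprint.
\bibitem{PTMM} M. Pfeiffer, F. Tuttas, J. Mathiaud and L. Mieussens, arXiv:2607.09934 (2026).
\bibitem{McC} F. J. McCormack, Phys. Fluids \textbf{16}, 2095 (1973).
\bibitem{Sugama} H. Sugama \emph{et al.}, Phys. Plasmas \textbf{26}, 102108 (2019).
\bibitem{Kosuge} S. Kosuge, Eur. J. Mech. B \textbf{28}, 170 (2009).
\bibitem{LZW} Q. Li, J. Zeng and L. Wu, \emph{Kinetic modelling of rarefied gas mixtures with disparate mass in strong non-equilibrium flows}, J. Fluid Mech. (2024).
\bibitem{AvB} M. R. A. Abdelmalik and E. H. van Brummelen, J. Stat. Phys. \textbf{164}, 77 (2016).
\bibitem{Morrison} P. J. Morrison, Physica D \textbf{18}, 410 (1986).
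\bibitem{Erbar} M. Erbar, \emph{A gradient flow approach to the Boltzmann equation}, arXiv:1603.00540.
\bibitem{Maas} J. Maas, J. Funct. Anal. \textbf{261}, 2250 (2011).
\bibitem{Mielke} A. Mielke, Nonlinearity \textbf{24}, 1329 (2011).
\bibitem{Beretta} G. P. Beretta and N. G. Hadjiconstantinou, \emph{Steepest entropy ascent models of the Boltzmann equation}, Proc. ASME IMECE (2013).
\bibitem{Mori} H. Mori, Prog. Theor. Phys. \textbf{34}, 399 (1965).
\bibitem{PA} C. L. Pekeris and Z. Alterman, Proc. Natl. Acad. Sci. USA \textbf{43}, 998 (1957).
\bibitem{FK} J. H. Ferziger and H. G. Kaper, \emph{Mathematical Theory of Transport Processes in Gases} (North-Holland, Amsterdam, 1972).
\bibitem{Spitzer} L. Spitzer, \emph{Physics of Fully Ionized Gases}, 2nd ed. (Interscience, New York, 1962).
\bibitem{Kadom} B. B. Kadomtsev, Sov. Phys. JETP \textbf{5}, 771 (1957).
\bibitem{LL} L. D. Landau and E. M. Lifshitz, Sov. Phys. JETP \textbf{5}, 512 (1957).
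\end{thebibliography}

\end{document}
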